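\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[Stabilizations needed to flip a Heegaard splitting]{Counting the stabilizations needed to flip a Heegaard splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Heegaard splitting of genus $k$ and Hempel distance $d$ must be stabilized at least $\min\{k, \lfloor d/2 \rfloor - 1\}$ times before an isotopy can exchange its handlebodies. For every $k$ and $d$, this is within one stabilization of the best possible bound. The same method bounds stable genus, and yields Heegaard surfaces of any genera $k, h \geq 2$ whose unoriented stable genus is at least $k+h-2$.
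\end{abstract}

\maketitle

\section{Introduction}

A \textit{Heegaard splitting} $(\Sigma, H^-, H^+)$ divides a closed, connected, orientable 3-manifold $M$ into two handlebodies along a surface $\Sigma$. A \textit{stabilization} is the result of adding some number of unknotted handles to $\Sigma$, possibly none. Up to isotopy it is determined by its genus. The splitting is \textit{flippable} if an isotopy of $M$ carries $H^-$ onto $H^+$, and its \textit{flip genus} is the least genus of a flippable stabilization.

A \textit{meridian} of $H^\pm$ is an essential simple closed curve in $\Sigma$ that bounds a disk in $H^\pm$. Let $\HH^\pm$ be the set of these curves. The \textit{distance} $d(\Sigma)$, introduced by Hempel~\cite{hempel}, is the distance from $\HH^-$ to $\HH^+$ in the curve complex of $\Sigma$.

\begin{Thm}
\label{flipthm}
A Heegaard splitting of a closed 3-manifold with genus $k \geq 2$ and distance $d$ has flip genus at least
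$$\min\{2k,\ k + \lfloor d/2 \rfloor - 1\}.$$
\end{Thm}

The flip genus is always at most $2k$, and Hass, Thompson and Thurston~\cite{htt} showed that this value occurs. Johnson~\cite{flip} proved the lower bound $\min\{2k, d/2\}$, which as far as we know has remained the best in terms of distance. It gives no information unless $d > 2k$, and it reaches $2k$ when $d = 4k-1$. Theorem~\ref{flipthm} gives information as soon as $d \geq 4$, whatever the genus, and reaches $2k$ when $d = 2k+2$. The case of no stabilizations is closely related to Johnson's theorem~\cite{medium} that for $d \geq 4$ the mapping class group of the splitting injects into that of $M$.

The \textit{stable genus} of two Heegaard surfaces is the least genus in which they have stabilizations that are isotopic as unoriented surfaces. Our second theorem shows that little room is left in the first.

\begin{Thm}
\label{examplethm}
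For all $k, h \geq 2$ there is a closed 3-manifold with Heegaard surfaces $\Sigma$ and $T$ of genera $k$ and $h$ such that
\begin{enumerate}
\item $d(\Sigma) = 2h-1$,
\item the flip genus of $\Sigma$ is at most $k+h-1$, and
\item the stable genus of $\Sigma$ and $T$ is $k+h-2$ or $k+h-1$.
\end{enumerate}
\end{Thm}

Taking $h = \lfloor d/2 \rfloor + 1$, we see that the least flip genus of a genus $k$ splitting with distance at least $d \geq 2$ is either the bound in Theorem~\ref{flipthm} or one more. For $3 \leq d \leq 2k+1$ we have not determined which. When $d = 3$ this is the question of whether a distance three splitting can be flippable.

The earlier examples with large unoriented stable genus are due to Bachman~\cite{bachman}, Johnson~\cite{bounding} and Takao~\cite{takao}. In these, two surfaces of genus about $k$ have stable genus about $3k/2$. Theorem~\ref{examplethm} raises this to $2k-2$. It also bears on Scharlemann and Tomova's theorem~\cite{st} that a Heegaard surface which is not a stabilization of $\Sigma$ has genus at least $d(\Sigma)/2$. Whether that bound is sharp was left open in~\cite{nonunique}. For $k \geq 3$, part (3) shows that $T$ is not a stabilization of $\Sigma$, so the bound is sharp for every odd distance $d \geq 3$. The lower bound in (3) is an instance of the following.

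\begin{Thm}
\label{stablethm}
Let $\Sigma$ be a Heegaard surface of genus $k \geq 2$ and distance $d$ in a closed 3-manifold. If a Heegaard surface $T$ is not a stabilization of $\Sigma$, then the stable genus of $\Sigma$ and $T$ is at least $k + \lfloor d/2 \rfloor - 1$.
\end{Thm}

The results of~\cite{flip} on manifolds with boundary improve in the same way. (Boundary stabilization is recalled in Section~\ref{isotopysect}.)

\begin{Thm}
\label{boundarythm}
Suppose $\partial M$ is connected of genus $b \geq 1$, and let $\Sigma$ be a Heegaard surface of genus $k > b$ and distance $d$. The stable genus of $\Sigma$ and its boundary stabilization is at least $\min\{2k, k + \lfloor d/2 \rfloor - 1\}$.
\end{Thm}

\begin{Coro}
\label{boundarycoro}
If in addition $d \geq 2b+4$, then the boundary stabilization of $\Sigma$ is not a stabilization of any Heegaard surface of smaller genus.
\end{Coro}

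The corresponding statement in~\cite{flip} requires $d > 2(k+b)$.

We use the spanning and splitting sweep-outs of~\cite{flip}. There, as in~\cite{hartshorn, bs, st}, the distance is bounded by allowing one step in the curve complex for each saddle of a surface. The new ingredient is to give the saddles signs. A run of saddles of one sign accounts for only one step, however long it is. At the moment when an isotopy stops spanning, one sign has a surplus of $2k-2$, and this is the source of the extra $k$ in the bound.

The examples adapt two ideas from~\cite{ijk, nonunique}: building a surface from a path in the curve complex, and controlling geodesics by large subsurface projections. For $k = h = 2$, compare Berge's pairs of distance three splittings~\cite{berge}.

\section{Spanning and splitting sweep-outs}
\label{sweepsect}

Until Section~\ref{weavesect}, $M$ is compact, connected and orientable, with no sphere in its boundary. We fix a splitting $(\Sigma, H^-, H^+)$ of $M$ into compression bodies, each of which has a meridian. Its genus is $k \geq 2$ and its distance is $d$.

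A \textit{spine} of a compression body is the union of its negative boundary with a graph, such that the compression body is a regular neighborhood of this union. We require the disk dual to each edge to be essential. A \textit{sweep-out} is a smooth function $f : M \to [-1,1]$ such that $f^{-1}(\pm 1)$ is a spine of $H^\pm$ and $f$ has no critical points off the spines. Fix such an $f$, standard near the spines, with $f^{-1}(0) = \Sigma$, and write $\Sigma_t = f^{-1}(t)$.

Fix also a map $\iota : \Sigma \times [-1,1] \to M$ that takes $\Sigma \times \{t\}$ diffeomorphically to $\Sigma_t$ for $|t| < 1$ and collapses the two ends onto the spines. The preimage of an interior point of an edge is a meridian. We use $\iota$ to regard curves in $\Sigma_t$ as curves in $\Sigma$.

Let $(S, V, W)$ be a second splitting, of genus $k'$. As in~\cite{flip}, we say $\Sigma_t$ is \textit{mostly above} $S$ if $\Sigma_t \cap V$ contains no essential loop of $\Sigma_t$, and \textit{mostly below} $S$ if $\Sigma_t \cap W$ contains none. Let $g$ be a sweep-out for $(S,V,W)$, up to isotopy, and give $S_s = g^{-1}(s)$ the sides $\{g \leq s\}$ and $\{g \geq s\}$. For $t \in [-1,1]$ define
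$$\alpha(t) = \inf_\gamma \max_{x \in \gamma} g(\iota(x,t)), \qquad
\beta(t) = \sup_\gamma \min_{x \in \gamma} g(\iota(x,t)),$$
where $\gamma$ ranges over the essential loops in $\Sigma$. These numbers depend continuously on $t$ and on $g$.

The level $\Sigma_t$ is mostly above $S_s$ if $s < \alpha(t)$ and mostly below $S_s$ if $s > \beta(t)$. If $\alpha(t) < s < \beta(t)$, it has an essential loop strictly on each side of $S_s$. Thus the graphs of $\alpha$ and $\beta$ bound the two regions of the Rubinstein--Scharlemann graphic~\cite{rs} that are used in~\cite{flip}.

\begin{Def}
The sweep-out $g$ \textit{spans} $f$ if $\beta(t_-) < \alpha(t_+)$ for some distinct $t_-, t_+$. It does so \textit{positively} if $t_- < t_+$ and \textit{negatively} if $t_- > t_+$. It \textit{splits} $f$ if $\max \alpha < \min \beta$, and \textit{touches} $f$ if $\max \alpha = \min \beta$. The splitting $(S,V,W)$ \textit{spans} $\Sigma$ with a given sign, or \textit{splits} $\Sigma$, if some sweep-out for it has that property.
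\end{Def}

Every $g$ spans, splits or touches $f$, and only one of the three. Spanning with a given sign and splitting are open conditions. Each is certified by one level surface of $g$, which we call a \textit{witness}. A witness for spanning is transverse to two levels $\Sigma_{t_\pm}$, one mostly below it and one mostly above it. A witness for splitting has an essential loop of every level $t \in [-1,1]$ strictly on each side. Any sweep-out that has a witness as a level surface, with the same sides, has the corresponding property.

\begin{Lem}
\label{stablem}
If a splitting spans $\Sigma$ with a given sign, or splits $\Sigma$, then so does each of its stabilizations. In particular, stabilizations of $(\Sigma, H^-, H^+)$ span $\Sigma$ positively and stabilizations of $(\Sigma, H^+, H^-)$ span it negatively.
\end{Lem}

\begin{proof}
A witness for spanning remains one if it is stabilized in a ball that misses the two levels. Given a witness for splitting, a loop that lies strictly on one side at level $t$ does so at all nearby levels. The loops needed for all $t$ can therefore be found in a compact set disjoint from the witness, and we stabilize in a ball that misses this set. For the last statement, $\Sigma$ itself is a witness.
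\end{proof}

\section{Compressing Heegaard surfaces}
\label{compresssect}

Suppose $S$ is transverse to finitely many levels $\Sigma_t$. Surger $S$ along the curves of intersection that are trivial in these levels, innermost first, and call the result $S^*$. This surface still divides $M$ into two sides, and it meets the chosen levels in exactly the essential curves of intersection. Its \textit{total genus}, the sum of the genera of its components, is at most $k'$.

If one of the chosen levels is mostly above $S$ and another is mostly below, then $S^*$ misses both and has them on opposite sides. Some component of $S^*$ between them then projects to $\Sigma$ with non-zero degree, so it has genus at least $k$. This gives the following lemma from~\cite{flip}.

\begin{Lem}
\label{bothlem}
If a sweep-out $g$ spans $f$ with both signs, then $k' \geq 2k$.
\end{Lem}

\begin{proof}
Let $t_b$ minimize $\beta$ and let $t_a$ maximize $\alpha$. Choose $t_-, t_+$ in the opposite order to $t_b, t_a$ and a value $s$ with $\beta(t_-) < s < \alpha(t_+)$. Then also $\beta(t_b) < s < \alpha(t_a)$. After a small perturbation, the four levels are interior and transverse to $S_s$. Some three of them are alternately mostly above and mostly below $S_s$. After surgery there is a component of genus at least $k$ in each of the two regions between these three.
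\end{proof}

\section{Counting saddles}
\label{countsect}

In this section we assume that $S$ is transverse to the spines of $f$, and that away from them $f|_S$ is a Morse function with distinct critical values. Choose regular values $t_1 < \dots < t_m$ with one critical value between each consecutive pair. Take $t_1$ and $t_m$ so close to $-1$ and $1$ that the parts of $S$ beyond them are disks dual to edges of the spines.

A \textit{curve of level $i$} is a component of $S \cap \Sigma_{t_i}$ that is essential in $\Sigma_{t_i}$. Curves of the same or consecutive levels are at distance at most one. A level with no curves is \textit{blank}, and is either mostly above or mostly below $S$. The curves of a level next to a blank one, if there are any, form a parallel pair.

\begin{Def}
\label{barelydef}
The surface $S$ \textit{barely spans} $f$ if there are blank levels $i < j$, one mostly above and one mostly below, with no blank level between them, such that one of the following holds at $i$:
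\begin{enumerate}
\item[(a)] the curves of level $i+1$ are within distance one of $\HH^-$;
\item[(b)] $i > 1$, no level below $i$ is blank, and the curves of levels $i-1$ and $i+1$ have geometric intersection number at most one.
\end{enumerate}
We also require one of the corresponding conditions at $j$, with the order of the levels reversed and $\HH^+$ in place of $\HH^-$.
\end{Def}

We will prove the following at the end of the section.

\begin{Lem}
\label{countlem}
If $S$ barely spans $f$, then $d \leq 2(k'-k) + 3$.
\end{Lem}

Form $S^*$ using all $m$ levels. The curves of all the levels cut $S^*$ into \textit{pieces}, and we ignore components that contain no curve. The pieces beyond $t_1$ and $t_m$ are disks. Every other piece is an annulus or a pair of pants, because an essential curve cannot bound a disk in $\Sigma \times (-1,1)$. The two boundary curves of an annulus are isotopic in $\Sigma$. Those of a pair of pants are at distance at most one from each other.

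\begin{Lem}
\label{middlelem}
Let $i < j$ be blank levels, one mostly above and one mostly below, with no blank level between them. Let $G$ be the total genus of the part of $S^*$ between them. Then the curves of levels $i+1$ and $j-1$ are at distance at most $2(G-k)+1$.
\end{Lem}

\begin{proof}
Give $\Sigma$ a hyperbolic metric. The curves of level $l$ cut $\Sigma$ into regions, and each region lies on one side of $S$ apart from disks bounded by trivial curves of intersection. Let $A_l$ be the union of the regions on the $V$ side, with its boundary straightened to geodesics. Annular regions collapse, and we disregard sets of area zero. By symmetry we may assume $A_i = \Sigma$ and $A_j = \emptyset$.

Viewed in $\Sigma$, the sets $V \cap \Sigma_{t_l}$ and $V \cap \Sigma_{t_{l+1}}$ are nested up to isotopy. They differ by collars and by one disk or pair of pants. So $A_{l+1} = A_l$ unless the difference includes a pair of pants with three essential boundary curves. That happens exactly when there is a pants piece between the two levels. In that case $A_{l+1}$ is obtained from $A_l$ by adding or removing a geodesic pair of pants, of area $2\pi$, whose boundary curves are those of the piece. Call the piece \textit{positive} or \textit{negative} accordingly.

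Suppose there are $\nu$ positive pieces between levels $i$ and $j$. Since $\Sigma$ has area $2\pi(2k-2)$, there are $2k-2+\nu$ negative ones. Let $p$ be the number of components of $S^*$ between these levels that contain a curve. They are closed surfaces made of annuli and pants, so $2G \geq (2k-2+2\nu) + 2p$. That is,
$$\nu + p \leq G - k + 1.$$

The levels met by each of the $p$ components form an interval, and these intervals cover $\{i+1, \dots, j-1\}$. We can therefore divide this set into at most $\nu + p$ blocks of consecutive levels, so that each block lies in one of the intervals and no positive piece lies between two levels of the same block.

Along a block the sets $A_l$ decrease, so the geodesic pants that are removed have disjoint interiors. It follows that no two of their boundary curves cross. Some component meets both the first and last level of the block. It contains a chain of pieces that joins a curve of the first level to a curve of the last and stays between them. If the chain consists of annuli, these two curves are isotopic. Otherwise each is isotopic to a boundary curve of one of the removed pants. Either way they are at distance at most one.

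Passing from one block to the next also costs at most one, so the total distance is at most $2(\nu+p) - 1 \leq 2(G-k)+1$.
\end{proof}

\begin{Lem}
\label{endlem}
Suppose the lowest blank level is $i > 1$, and let $G$ be the total genus of the part of $S^*$ below it. Then the curves of level $i-1$ are within distance $\max\{0, 2G-1\}$ of $\HH^-$.
\end{Lem}

\begin{proof}
Call a curve below level $i$ \textit{capped} if it bounds a disk in $S^*$. It is then null-homotopic in the compression body $f^{-1}([-1,t_i])$, so it lies in $\HH^-$ by Dehn's Lemma. The curves of level $1$ are capped. Let $C$ be a component of $S^*$ below level $i$ that contains a curve, and let $c$ be its genus.

If $C$ has no capped curve, then $c \geq 1$ and $C$ consists of annuli and $2c-2$ pants. Any two of its curves are then at distance at most $2c-2$.

Suppose $C$ has a capped curve. If $c = 0$, all its curves are capped. If $c \geq 1$, join any curve to a capped one by a shortest chain of pieces. Each pair of pants in the chain but the last has all three boundary curves essential in $C$, and $C$ contains at most $2c-2$ such pants. In both cases every curve of $C$ is within distance $\max\{0, 2c-1\}$ of $\HH^-$.

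Now start with the component containing a curve of level $i-1$. If it has no capped curve, move to one of its lowest curves and then to a curve of the level just below. This costs at most $2c-1$ and lands in a component that reaches lower. Repeat until we reach a component with a capped curve. The components visited are distinct, so adding the costs proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{countlem}]
Let $G^-$, $G$ and $G^+$ be the total genera of the parts of $S^*$ below level $i$, between levels $i$ and $j$, and above level $j$. We claim that a curve $\ell$ of level $i+1$ is within distance $2G^-+1$ of $\HH^-$. This is clear in case (a) of Definition~\ref{barelydef}.

In case (b), let $\ell'$ be a curve of level $i-1$. Either $\ell$ and $\ell'$ can be made disjoint, or they meet once and both miss the boundary $\lambda$ of a once-punctured torus containing them. If $G^- \geq 1$, Lemma~\ref{endlem} gives $d(\ell, \HH^-) \leq 2 + (2G^- - 1)$. If $G^- = 0$, then $\ell'$ is a meridian. So is $\lambda$ when it is defined, and hence $d(\ell, \HH^-) \leq 1$.

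The same argument applies at $j$. With Lemma~\ref{middlelem} we obtain
$$d \leq (2G^-+1) + (2(G-k)+1) + (2G^++1) \leq 2(k'-k)+3. \qedhere$$
\end{proof}

\section{Isotopies of sweep-outs}
\label{isotopysect}

The lower bounds in the introduction all come from the next lemma.

\begin{Lem}
\label{mainlem}
Suppose $(S,V,W)$ spans $\Sigma$ and has genus $k' < k + \lfloor d/2 \rfloor - 1$. Then it does not split $\Sigma$. If also $k' < 2k$, it does not span $\Sigma$ with both signs.
\end{Lem}

We first need a general position statement. Given a sweep-out $g$ and $s \in (-1,1)$, define the \textit{degeneracy} of $S_s$ at level $t$ as follows. For $|t| < 1$, count the critical points of $g|_{\Sigma_t}$ with value $s$, with multiplicity (Milnor number), and subtract one if there are any. For $t = \pm 1$, the degeneracy is $0$ if $S_s$ is transverse to that spine of $f$, and $1$ if not.

\begin{Lem}
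\label{genericlem}
Any one-parameter family of sweep-outs $g_r$ can be perturbed so that each member has the following properties.
\begin{enumerate}
\item Its spines meet each $\Sigma_t$ with $|t|<1$ in a finite set, and it is not constant on any edge of a spine of $f$.
\item For each $s \in (-1,1)$, the degeneracies of $S_s$ at all levels add up to at most two.
\end{enumerate}
Each member then satisfies $\alpha(t) < \beta(t)$ for all $t \in [-1,1]$.
\end{Lem}

\begin{proof}
Property (1) is general position for graphs. For (2), apply the multijet transversality theorem~\cite{gg} to the function $(r,x) \mapsto g_r(x)$ away from the spines of $g_r$. Perturbations that are small in the strong topology there leave each $g_r$ a sweep-out.

A configuration of $n$ points $(r,x)$ has $4n$ parameters. Requiring common values of $r$ and of $g_r(x)$ imposes $2n-2$ conditions. Requiring each point to be a tangency with a level of $f$ imposes $2n$ more, which leaves two parameters. One more parameter is used by each coincidence of values of $f$, each extra unit of multiplicity, and each tangency with an edge or passage through a vertex. This proves (2).

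For $t = \pm 1$, each interior point of an edge is the image of an essential loop, so (1) gives $\alpha(t) < \beta(t)$. Now suppose $|t| < 1$ and $\beta(t) \leq \alpha(t)$. By (1), $\beta(t) > -1$ and $\alpha(t) < 1$, so we can choose $s \in (-1,1)$ with $\beta(t) \leq s \leq \alpha(t)$. For small $\epsilon > 0$, the set $\Sigma_t \cap \{g \leq s-\epsilon\}$ carries none of $H_1(\Sigma_t)$, while $\Sigma_t \cap \{g \leq s + \epsilon\}$ carries all of it. By (2), the second set is obtained from the first by attaching at most three handles. This is impossible, since $H_1(\Sigma_t)$ has rank $2k \geq 4$.
\end{proof}

\begin{Lem}
\label{touchlem}
Suppose $g$ has the properties in Lemma~\ref{genericlem} and touches $f$. Then $d \leq 2(k'-k)+3$. Moreover, $(S,V,W)$ splits $\Sigma$.
\end{Lem}

\begin{proof}
Let $s_0 = \max \alpha = \min \beta$. Since $\alpha < \beta$, we have $|s_0| < 1$, and the two extremes are never attained at the same $t$.

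We claim that $S_{s_0}$ is degenerate at every level $t$ with $\beta(t) = s_0$. For $t = \pm 1$, a surface transverse to the spine either misses it or crosses an edge, and in both cases $\beta(t) \neq s_0$. For $|t| < 1$, the number $\beta(t)$ is a critical value of $g|_{\Sigma_t}$. The value of a non-degenerate critical point varies with $t$ with non-zero derivative, because $dg \neq 0$. If there were just one such point with value $s_0$, then $\beta$ would agree with its value near $t$ and would have no minimum there. This proves the claim, and the same holds for $\alpha$.

By property (2), $\beta$ attains its minimum at a single level $t_b$ and $\alpha$ attains its maximum at a single level $t_a$. The degeneracy at each is exactly one. After replacing $g$ by $-g$ if necessary, we may assume $t_b < t_a$.

Choose small disjoint neighborhoods $J_a$, $J_b$ of $t_a$, $t_b$ in $[-1,1]$. Choose a smooth function $\rho : [-1,1] \to [-1,1]$, constant near the endpoints, that equals $1$ on $J_b$ and $-1$ on $J_a$. For small $\epsilon > 0$, the surface
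$$S' = \{x \in M : g(x) = s_0 + \epsilon \rho(f(x))\}$$
is isotopic to $S$. We have $\alpha(t) < s_0 + \epsilon\rho(t) < \beta(t)$ except close to $t_b$, where the second inequality fails, and close to $t_a$, where the first fails. If we replace $\epsilon$ by $-\epsilon$, both inequalities hold everywhere, and we get a witness for splitting. It remains to show that $S'$, perturbed slightly into the position of Section~\ref{countsect}, barely spans $f$. We check the condition at $t_b$. The argument at $t_a$ is the same.

Suppose first that $t_b = -1$. Choose an interior point of an edge of the lower spine at which $g \neq s_0$, and let $\mu$ be the corresponding meridian. If $J_b$ and $\epsilon$ are small, then $\iota(\mu \times J_b)$ misses $S'$. The levels closest to $-1$ are mostly below $S'$, and all levels that are mostly below $S'$ lie in the interior of $J_b$. The curves just above the last such level are disjoint from $\mu$, so condition (a) holds.

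Now suppose $t_b > -1$. A critical point of multiplicity two has the form $x^3 \pm y^2$. It does not change the topology of the superlevel sets, so it cannot account for $\beta(t_b) = s_0$. There are therefore two non-degenerate critical points, whose values $s_1(t)$, $s_2(t)$ equal $s_0$ at $t_b$. Near $t_b$ the function $\beta$ takes one of these two values at each point, and it has a minimum. So $s_1$ and $s_2$ have derivatives of opposite signs, and $\beta = \max\{s_1,s_2\}$.

It follows that $S'$ has exactly two tangencies over $J_b$, one on each side of $t_b$. The levels between them are mostly below $S'$, and no other level is. Let $B$ be the part of $\Sigma_{t_b}$ in the upper side of $S'$. It is contained in a union of disjoint disks bounded by curves of $\partial B$. Moving past either tangency creates an essential loop in the upper side, so it attaches a band to $B$ with both ends on the boundary of one of those disks. The two bands lie near different critical points and so are disjoint. The essential curve created by each band consists of its core and an arc across a disk. These two curves can be drawn to meet at most once, so condition (b) holds.

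Lemma~\ref{countlem} now gives the inequality.
\end{proof}

By Lemmas~\ref{genericlem} and~\ref{touchlem}, every Heegaard splitting of $M$ either spans or splits $\Sigma$.

\begin{proof}[Proof of Lemma~\ref{mainlem}]
The hypothesis on $k'$ says that $d > 2(k'-k)+3$. Take a witness for spanning and a second witness, either for splitting or for spanning with the other sign. An ambient isotopy $\psi_r$ carries the first to the second, preserving sides. Let $g_0$ be a sweep-out with the first as a level surface, and set $g_r = g_0 \circ \psi_r^{-1}$. Perturb this family as in Lemma~\ref{genericlem}, keeping the open conditions that hold at $r = 0$ and $r = 1$.

By Lemma~\ref{touchlem}, no $g_r$ touches $f$. So $[0,1]$ is covered by the three open sets on which $g_r$ spans positively, spans negatively, and splits. The third is disjoint from the other two, so it is empty. If $k' < 2k$, the first two are disjoint by Lemma~\ref{bothlem}, so one of them is empty as well. Thus the second witness cannot exist in the cases stated.
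\end{proof}

\begin{proof}[Proof of Theorem~\ref{flipthm}]
A flippable stabilization of $(\Sigma, H^-, H^+)$ is also a stabilization of $(\Sigma, H^+, H^-)$. By Lemma~\ref{stablem} it spans $\Sigma$ with both signs. Now apply Lemma~\ref{mainlem}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stablethm}]
We may assume $d \geq 4$, so that $M$ is irreducible. In a closed irreducible manifold, a Heegaard surface that spans $\Sigma$ is a stabilization of $\Sigma$~\cite[Lemma 14 and the discussion following it]{flip}. So $T$ splits $\Sigma$. By Lemma~\ref{stablem}, a common stabilization both spans and splits $\Sigma$, and Lemma~\ref{mainlem} applies.
\end{proof}

When $\partial M$ is connected, we label every splitting so that its second side contains $\partial M$. Isotopies respect this labeling. Let $N$ be a thin neighborhood of the union of $\partial M$ and an arc $\iota(\{x\} \times [0,1])$ ending on $\partial M$. The \textit{boundary stabilization} of $\Sigma$ is the splitting, of genus $k+b$, whose second side is $H^- \cup N$. This side contains $\Sigma_{-1/2}$ and meets $\Sigma_{1/2}$ in a disk. So the boundary stabilization spans $\Sigma$ negatively, as observed in~\cite{flip}.

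\begin{proof}[Proof of Theorem~\ref{boundarythm}]
A common stabilization spans $\Sigma$ with both signs, by Lemma~\ref{stablem}. Apply Lemma~\ref{mainlem}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{boundarycoro}]
We have $k+b < \min\{2k, k + \lfloor d/2 \rfloor - 1\}$. By Lemma~\ref{mainlem}, the boundary stabilization neither splits $\Sigma$ nor spans it positively. If it is a stabilization of $T$, then $T$ does neither, so $T$ spans $\Sigma$ negatively. Surger a witness along its two levels, as in Section~\ref{compresssect}. Between the levels there is a component of genus at least $k$. The upper level lies on the opposite side from $\partial M$, so some component above it maps to $\partial M$ with non-zero degree. This component has genus at least $b$. Thus $T$ has genus at least $k+b$.
\end{proof}

\section{Weaving Heegaard surfaces}
\label{weavesect}

We now construct the examples for Theorem~\ref{examplethm}. One can picture $M$ as the double cover of $S^3$ branched over a link woven like a piece of cloth, with $\Sigma$ and $T$ lying over a horizontal and a vertical sphere. We will describe it by an array of disks.

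Let $\Sigma \to S^2$ be the double cover branched over $2k+2$ marked points. We consider disks $X \subset S^2$ up to isotopy in the marked sphere. The \textit{size} of $X$ is the number of marked points it contains. Write $\bar X$ for the complementary disk and $\tilde X$ for the preimage in $\Sigma$. A disk of size two lifts to an annulus and a disk of size three to a once-punctured torus. Enlarging a disk by one marked point attaches a band to its preimage.

A \textit{square} consists of disks $Z \subset X, X' \subset Z'$ of sizes $j-1, j, j, j+1$. It is \textit{tight} if it can be drawn so that $\partial X$ and $\partial X'$ cross in two points, $Z = X \cap X'$ and $Z' = X \cup X'$. Any $Z \subset X \subset Z'$ of consecutive sizes can be completed to a tight square, by extending $Z$ along an arc to the marked point in $Z' \setminus X$.

We use the following model at the top and bottom of the array. Place the marked points $1, \dots, 2k+2$ in order along a line. Join $2i$ to $2i+1$ for $1 \leq i \leq k$, and join $1$ to $2k+2$, by semicircles in the upper half space. The double cover branched over these arcs is a handlebody $H$ with boundary $\Sigma$.

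For $2 \leq j \leq 2k$, let $Q_j$ be a round disk containing the points $1, \dots, j$. For odd $j$, the curve $\partial \tilde Q_j$ is a separating meridian. The disks bounded by these curves cut $H$ into solid tori $U_1, \dots, U_k$, and $\partial \tilde Q_{2i}$ is a pair of longitudes of $U_i$.

Let $\tau$ be the product of the right Dehn twists about $\partial Q_2, \partial Q_4, \dots, \partial Q_{2k}$. Let $P_j$ be the image under $\tau$ of a round disk containing the points $2, \dots, j+1$. Since $\tau$ preserves each $Q_j$, the curves $\partial P_j$ and $\partial Q_j$ cross in two points. The squares $P_{j-1} \subset P_j, Q_j \subset Q_{j+1}$ are tight.

\begin{Lem}
\label{modellem}
The core $y$ of the annulus lying over $\bar P_{2k}$ meets every meridian of $H$.
\end{Lem}

\begin{proof}
Before the twisting, $y$ bounds a disk that meets each $U_i$ in one meridian disk. The curve runs out through $U_1, \dots, U_k$ and back, crossing each of the two longitudes of each $U_i$ once, with the same sign. After the twisting it therefore represents
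$$r_1 r_2 \cdots r_k\, r_k \cdots r_2 r_1,$$
where $r_i$ generates $\pi_1(U_i)$. The Whitehead graph of this cyclic word is a single cycle through all $2k$ vertices. It is connected and has no cut vertex, so by Whitehead's lemma~\cite{whitehead} the word is not conjugate into a proper free factor. A curve disjoint from a meridian would be.
\end{proof}

\begin{Def}
\label{weavedef}
A \textit{weave} is an array of disks $X_{r,i}$, with rows $1 \leq r \leq 2h$ and columns $1 \leq i \leq 2k-2$, such that:
\begin{enumerate}
\item $X_{r,i}$ has size $i+1$ for odd $r$ and size $i+2$ for even $r$. Each row increases with $i$, and each disk in an odd row is contained in its neighbors in the same column.
\item The square in rows $r, r+1$ and columns $i, i+1$ is tight whenever $r+i$ is even.
\item $X_{2h,i} = Q_{i+2}$ and $X_{2h-1,i} = P_{i+1}$ for all $i$, and $X_{2h-2,2k-2} = P_{2k}$.
\item The \textit{rotated} array, with entries $\bar X_{2h+1-r,\,2k-1-i}$, satisfies (3) with $Q_j$, $P_j$ replaced by their images under some homeomorphism $\theta$ of the marked sphere.
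\end{enumerate}
\end{Def}

The rotated array also satisfies (1) and (2). Let $H^+ = H$, let $H^-$ be the copy of $H$ attached by a lift of $\theta$, and form
$$M = H^- \cup (\Sigma \times [0,1]) \cup H^+.$$
The disks of odd size in the bottom row lift to subsurfaces bounded by meridians of $H^-$. The same is true of the top row and $H^+$.

\begin{Lem}
\label{weavelem}
For any weave, $M$ has a genus $h$ Heegaard surface $T$ that splits $\Sigma$. The surfaces $\Sigma$ and $T$ have a flippable common stabilization of genus $k+h-1$.
\end{Lem}

A \textit{staircase} is a sequence $Z_0, \dots, Z_q$ in which consecutive disks are nested and differ in size by one. We require $Z_0$ and $Z_q$ to be disks of odd size in the bottom and top rows, respectively. A staircase determines a region in $M$, made by stacking the steps $\tilde Z_l \times I$ in order in $\Sigma \times [0,1]$ and adding the parts of $H^-$ and $H^+$ that are cut off on the sides of $\tilde Z_0$ and $\tilde Z_q$. The following moves change this region by an isotopy.
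\begin{enumerate}
\item[(i)] If three consecutive terms are monotone, replace the middle one by any other disk between its neighbors. In either version the middle step can be absorbed into an adjacent step by removing a collar.
\item[(ii)] If three consecutive terms are $X, X \cap X', X'$ in a tight square, replace the middle one by $X \cup X'$. This adds two balls, each along a disk.
\item[(iii)] If the last two terms are $Q_{2i}, Q_{2i-1}$ with $i < k$, replace the last by $Q_{2i+1}$. This adds a copy of $U_i$ along an annulus whose core is a longitude. There is a corresponding move at the bottom.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{weavelem}]
For an even column $e$, an adjacent odd column $o$ and a row $r$, consider the staircase
$$\sigma(e,o,r) = (X_{1,e}, \dots, X_{r,e}, X_{r,o}, \dots, X_{2h,o}).$$
Changing $r$ to $r+1$ changes one term. That term and its neighbors fail to be monotone only when $o < e$ and $r$ is odd, or $o > e$ and $r$ is even. In both cases the square involved is tight. So this change is always a move of type (i) or (ii). Move (iii) relates $\sigma(e,e-1,2h)$ to $\sigma(e,e+1,2h)$, and relates $\sigma(o-1,o,1)$ to $\sigma(o+1,o,1)$. Hence all these staircases determine isotopic regions.

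Let $L$ be the region of $\sigma(2,1,1)$. It consists of solid tori $U^- \subset H^-$ and $U^+ \subset H^+$, joined by steps that are alternately annuli $\tilde X_{1,1}, \tilde X_{3,1}, \dots, \tilde X_{2h-1,1}$ and once-punctured tori. As one moves along a staircase, a step to a smaller disk only adds a collar, while a step to a larger disk attaches a 1-handle. Moving down from $U^+$, we attach $h-1$ 1-handles and then attach $U^-$ along $\tilde X_{1,1}$, whose core is a longitude of $U^-$. So $L$ is a handlebody of genus $h$. In the same way, $L \cup H^+$ is obtained from $H^+$ by attaching $h-1$ 1-handles.

The complement of the region of $\sigma(2k-2,2k-3,2h)$ is the analogue of $L$ for the rotated array. Therefore the complement of $L$ is also a handlebody, and $T = \partial L$ is a Heegaard surface of genus $h$. Choose $f$ so that $\Sigma \times [0,1]$ is a union of levels and the disks cutting off $U^\pm$ are dual to edges of the spines. Then every level has an essential loop strictly on each side of $T$, so $T$ splits $\Sigma$.

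Next, $L \cup H^-$ is obtained from $H^-$ by attaching $h-1$ 1-handles. Indeed, by (4) the cores of $\tilde X_{1,1}$ and $\tilde X_{3,1}$ meet once. So the step $\tilde X_{2,1} \times I$ splits along a disk into two solid tori, each having one of these cores as a longitude. The part of $L \cup H^-$ below that disk is $H^-$ with a collar added. The part above it is a handlebody of genus $h-1$.

Each of $L \cup H^\pm$ is also obtained from $L$ by attaching $k-1$ 1-handles, since $U^\pm$ is cut off from $H^\pm$ by a disk. The complement of $L \cup H^\pm$ is a handlebody, because it is built from the closure of $H^\mp \setminus U^\mp$ by moving along the complementary steps.

Every Heegaard splitting of a handlebody is a stabilization of the trivial one~\cite{sth}. Consequently, if one side of a Heegaard splitting of $M$ is obtained from one side of another by attaching 1-handles, then the first is a stabilization of the second, with those sides corresponding. So the splittings with first sides $L \cup H^-$ and $L \cup H^+$ are both genus $k+h-1$ stabilizations of the splitting with first side $L$, and are therefore isotopic. They are also stabilizations of $(\Sigma, H^-, H^+)$ and $(\Sigma, H^+, H^-)$, respectively. This proves the lemma.
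\end{proof}

\section{The distance of a weave}
\label{distancesect}

Half of the squares in a weave are not required to be tight. We use this freedom to prove the following.

\begin{Lem}
\label{distancelem}
For all $k, h \geq 2$ there is a weave with $d(\Sigma) = 2h-1$.
\end{Lem}

A curve \textit{cuts} a subsurface $Y$ if it cannot be isotoped off $Y$, and \textit{misses} $Y$ otherwise. A curve that cuts $Y$ has a subsurface projection to the curve complex of $Y$. Disjoint curves that both cut $Y$ have projections a uniformly bounded distance apart~\cite{mm2}. So if two curves have projections that are far enough apart, every path of a given length between them has a vertex that misses $Y$. Powers of a pseudo-Anosov map of $Y$ move any projection arbitrarily far~\cite{mm1}.

For a disk $X$, let $\delta(X)$ be the least distance from $\HH^+$ to an essential curve in $\tilde X$, and set $\delta(\emptyset) = \infty$. Let $Z'$ be a disk of size between $3$ and $2k$. Let $Z \subset Z'$ be a disk whose size is smaller by two, except that we take $Z = \emptyset$ when $Z'$ has size three. The \textit{box} of $(Z,Z')$ is the subsurface $Y$ lying over $Z' \setminus Z$. It is connected, and is either a once-punctured torus or has Euler characteristic $-2$. There is a homeomorphism $\phi$ of the marked sphere, supported in $Z' \setminus Z$, whose lift is pseudo-Anosov on $Y$.

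\begin{Lem}
\label{projectionlem}
Suppose that $\delta(\bar Z') \geq 2$, or that $Z \neq \emptyset$ and $\delta(Z) \geq 2$. Then every meridian of $H^+$ cuts $Y$, and the projection of $\HH^+$ to $Y$ is bounded.
\end{Lem}

\begin{proof}
By hypothesis, $\Sigma \setminus Y$ has a component $R$ in which every essential curve meets every meridian. So no meridian lies in $R$ or misses $R$. In particular $Y$ is incompressible.

No meridian meets $R$ in a single arc. If one did, it would be disjoint from an essential curve in $R$, unless $R$ is an annulus. In that case it would meet the core of $R$ once, and the core would be disjoint from another meridian. Thus every meridian meets $R$, and hence $Y$, in at least two essential arcs.

Masur and Schleimer~\cite[Theorem 12.1]{ms} proved the following. Suppose an incompressible subsurface $Y$ of the boundary of a handlebody is cut by every meridian, and the projection of the meridians to $Y$ is unbounded. Then $Y$ is a component of the horizontal boundary of an $I$-bundle in the handlebody. The horizontal boundary lies in the boundary of the handlebody, the base supports a pseudo-Anosov map, and some vertical boundary annulus is boundary parallel.

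In our case a twisted bundle would have a non-orientable base of Euler characteristic $-1$, and such a surface supports no pseudo-Anosov map. So the bundle would be $Y \times I$. Take an essential arc $a \subset Y$ with both ends on the boundary parallel annulus. The disk $a \times I$ extends across the parallelism to give a meridian meeting $Y$ in a single arc, which we have ruled out.
\end{proof}

\begin{Lem}
\label{growlem}
Suppose $\delta(Z) > j$ and $\delta(\bar Z') \geq j$, where $j \geq 1$, and where $j \geq 2$ if $Z = \emptyset$. Then there is a disk $X$ with $Z \subset X \subset Z'$, of size one less than that of $Z'$, such that $\delta(X) > j$.

Moreover, suppose $Z'' \supset Z'$ has size one greater than that of $Z'$, and at most $2k$. Then we can choose $X$ together with a disk $X'$ so that $X \subset X', Z' \subset Z''$ is a tight square and $\delta(X') > j$.
\end{Lem}

\begin{proof}
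Start with any $X$, and in the second case any $X'$ completing a tight square. Replace them by their images under $\phi^n$. This preserves the inclusions and the tightness. Let $X^*$ denote $X$ in the first case and $X'$ in the second, and let $v$ be an essential curve in $\tilde X^*$.

Drawn with minimal intersection, $X^*$ and $\bar Z'$ are either disjoint with non-parallel boundaries, or meet in a disk of size one. So their preimages have no essential curve in common. Hence if $v$ misses $Y$, it lies in $\tilde Z$, and $d(v,\HH^+) > j$.

Suppose $v$ cuts $Y$. The boundary of $\tilde X^*$ also cuts $Y$, and is disjoint from $v$. By Lemma~\ref{projectionlem}, for large $n$ the projection of $v$ is far from the projection of $\HH^+$, uniformly in $v$. A path of length at most $j$ from $v$ to $\HH^+$ would then contain another vertex that misses $Y$. That vertex lies over $Z$ or over $\bar Z'$, so it is at distance at least $j$ from $\HH^+$. This is a contradiction, so again $d(v, \HH^+) > j$.
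\end{proof}

\begin{proof}[Proof of Lemma~\ref{distancelem}]
We fill in rows $2h-1, \dots, 2$ from the top down, so that for all $i$
$$\delta(X_{r,i}) \geq 2h-r \ \text{ for odd } r, \qquad
\delta(\bar X_{r,i}) \geq 2h-r \ \text{ for even } r.$$
Condition (3) of Definition~\ref{weavedef} prescribes the top two rows and the entry $X_{2h-2,2k-2}$. Lemma~\ref{modellem} gives the inequality for this entry. It also gives the inequalities for row $2h-1$, whose disks lift to subsurfaces disjoint from $y$. Given row $r+1$, we construct row $r$ using Lemma~\ref{growlem} with $j = 2h-r-1$.

If $r$ is odd, take $i = 1, 3, \dots, 2k-3$ in turn. Apply the second part of the lemma with $Z = X_{r,i-1}$ (empty for $i = 1$), $Z' = X_{r+1,i}$ and $Z'' = X_{r+1,i+1}$. This produces $X_{r,i}$ and $X_{r,i+1}$.

If $r$ is even, work with complements from right to left. Unless $\bar X_{r,2k-2}$ is already prescribed, obtain it from the first part of the lemma, with $Z$ empty and $Z' = \bar X_{r+1,2k-2}$. Then take $i = 2k-3, 2k-5, \dots, 1$ in turn, with $Z = \bar X_{r,i+1}$ and $Z' = \bar X_{r+1,i}$. For $i \geq 3$, use the second part with $Z'' = \bar X_{r+1,i-1}$ to produce $\bar X_{r,i}$ and $\bar X_{r,i-1}$. For $i = 1$, use the first part to produce $\bar X_{r,1}$. For both parities of $r$, the squares with $r+i$ even have been made tight.

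The disks $\bar X_{2,2k-2} \subset \dots \subset \bar X_{2,1} \subset \bar X_{3,1}$ have sizes $2, \dots, 2k$. They are therefore the images of $P_2, \dots, P_{2k}$ under some homeomorphism $\theta$. Setting $\bar X_{1,i} = \theta(Q_{2k+1-i})$ completes the array to a weave. For odd $r$, let $x_r$ be the core of $\tilde X_{r,1}$. By Lemma~\ref{modellem}, $x_3$ meets every meridian of $H^-$.

We make one last adjustment. Let $Y$ be the box of $(X_{3,1}, X_{2,2})$, with its map $\phi$. By Lemma~\ref{projectionlem}, applied to each handlebody, both $\HH^+$ and $\HH^-$ have bounded projections to $Y$. Replace $\theta$ by $\phi^n \circ \theta$. This moves the first row, $H^-$ and $X_{2,1}$, and fixes every other entry. The result is still a weave, since the square in rows $2,3$ and columns $1,2$ need not be tight.

For large $n$, any path from $\HH^-$ to $\HH^+$ of length at most $2h-1$ has a vertex $v$ that misses $Y$. There are two possibilities. If $v = x_3$, then $d(v,\HH^-) \geq 2$ and $d(v,\HH^+) \geq 2h-3$. If $v$ lies over $\bar X_{2,2}$, then $d(v,\HH^+) \geq 2h-2$. In this case $v$ is disjoint from $x_3$, so it is not in $\HH^-$. Either way the path has length at least $2h-1$.

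Finally, for even $r$ let $y_r$ be the core of the annulus over $\bar X_{r,2k-2}$. The curves
$$\partial \tilde X_{1,2k-2},\ y_2,\ x_3,\ y_4,\ \dots,\ x_{2h-1},\ \partial \tilde X_{2h,1}$$
form a path of length $2h-1$ from $\HH^-$ to $\HH^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{examplethm}]
Take the weave from Lemma~\ref{distancelem}, which gives (1). Lemma~\ref{weavelem} gives (2) and the upper bound in (3). Any common stabilization of $\Sigma$ and $T$ both spans and splits $\Sigma$, by Lemma~\ref{stablem}. By Lemma~\ref{mainlem}, its genus is at least $k + \lfloor (2h-1)/2 \rfloor - 1 = k+h-2$.
\end{proof}

\end{document}
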